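# Evaporation of a two-dimensional charged black hole beyond the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapse of a charged null shell in the two-dimensional dilatonic model analyzed by Ori, keeping the full semiclassical backreaction. We prove that the exterior solution stays regular until the Bondi mass $M$ falls to a value independent of the initial mass. We also prove that it obeys the adiabatic evaporation laws, with a relative error which is $O(1/M)$ at late times. The proof covers extremal and slightly overcharged shells, for which the adiabatic approximation initially fails. We then determine the charge-to-mass ratio of the exact solution. It decays as a power of $M$ above the critical electromagnetic coupling, and as the inverse square root of a logarithm at that coupling. Below the critical coupling it eventually exceeds the adiabatic constant by a universal term of order $1/M$, which we calculate in closed form.

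## I. Introduction

The evaporation rate of a black hole (BH) is usually found by computing quantum fluxes on a static background and then letting the parameters of that background drift. Two-dimensional dilaton gravity allows this procedure to be tested, because its semiclassical equations form a closed hyperbolic system [1].

Ori [2] applied the procedure to a charged BH, combining the classical solution of McGuigan, Nappi and Yost [3] with the anomaly-induced action of Nojiri and Oda [4]. He obtained

$$\dot Q=-Kg^2\frac{Q}{R_+},\qquad \dot M=-\frac K2\Big(\kappa^2+g^2\frac{Q^2}{R_+^2}\Big),\tag{1}$$

where $R_+=M+\sqrt{M^2-Q^2}$ and $\kappa=1-M/R_+$. Here $24K$ is the number of fermion species, and $g$ is the dimensionless electromagnetic coupling ($g/\lambda$ in Ref. [2]). According to Eq. (1), $Q/M$ tends to zero for $g>1/2$, and to $z_*=\sqrt{1-2g}/(1-g)$ for $g<1/2$. The derivation treats the quantum fields as test fields on a non-extremal background, and gives no bound on the accumulated error.

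Backreaction has since been studied mainly for neutral BHs. Exact solutions exist for modified actions [5]. For the original model of Ref. [1] there are an approximate solution [6], precise numerical evolutions [7], and perturbative and numerical determinations of the $1/M$ correction to the outflux [8,9]. The closest work on charged BHs is that of Frolov, Kristjánsson and Thorlacius [10], who included the backreaction of pair creation and evolved a collapse numerically. Treatments of four-dimensional discharge have likewise been numerical [11] or adiabatic [12,13]. We know of no proof that the nonlinear equations of the present model follow Eq. (1), even for zero charge.

The objective of this paper is to prove this, and to find how backreaction changes the charge-to-mass ratio. In section II we formulate the collapse of a shell of mass $m_0$ and charge $q_0$. In section III we show that for every $g>0$ there are positive constants $L$ and $\delta$ with the following property. If

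$$m_0\ge20LK,\qquad 0<q_0\le m_0\big[1+\delta\,(K/m_0)^{2/3}\big],\tag{2}$$

then the exterior solution is regular at least until $M\le 2LK$. This range includes shells whose classical exterior has no horizon. The method is a continuity argument based on the red-shift effect, in the spirit of Ref. [14]. It uses weights that allow for the growth of transverse derivatives near an extremal horizon [15].

In section IV we prove Eq. (1) with an error bound and analyze $Q/M$ for all $g$. For $g<1/2$ the result is

$$\frac QM=z_*\Big[1+\alpha(g)\frac KM+O\Big(\frac{K^2}{M^2}\Big)+O\Big(\big(M/m_0\big)^{\beta}\Big)\Big],\qquad \beta=\frac{1-2g}{g^2},\tag{3}$$

$$\alpha(g)=\frac14+\frac{g^2(1-g+g^2)}{2(1-g)^2}-\frac{g^2(1-g)\,[1-2g+2g\ln(2g)]}{(1-2g)^2}.\tag{4}$$

Section V summarizes the results and their limits.

## II. The collapse problem

### A. Field equations

Let $ds^2=-e^{2\rho}du\,dv$, $R=e^{-2\phi}$ and $S=2\rho+\ln R$, where $\phi$ is the dilaton. We absorb the cosmological constant $\lambda^2$ in $e^{2\rho}$. In terms of the local charge $q(u,v)$, the semiclassical evolution equations of Ref. [2] are

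$$R_{,uv}=\Big(\frac{q^2}{R^2}-1\Big)e^S-K\rho_{,uv},\qquad S_{,uv}=-\frac{2q^2}{R^3}e^S+\frac KR\rho_{,uv},\qquad q_{,uv}=-Kg^2\frac{q\,e^S}{R^2}.\tag{5}$$

The constraints are

$$R_{,vv}-R_{,v}S_{,v}+K(\rho_{,vv}-\rho_{,v}^2)+\frac{q_{,v}^2}{Kg^2}=0\tag{6}$$

and the same equation with $u$ in place of $v$. We have set the two state-dependent functions to zero, which selects the incoming vacuum in the coordinates chosen below. By Eq. (5), the left-hand side of Eq. (6) is independent of $u$, and that of the other constraint is independent of $v$.

A shell at $v=0$ falls into the linear dilaton vacuum. With $r=e^{-u}-2m_0$, the data on the shell and at past null infinity (PNI) are

$$\begin{aligned}&R=e^{-u},\quad \rho=0,\quad q=q_0&&(v=0),\\ &R-re^v\to2m_0,\quad S-v+u\to0,\quad q\to q_0&&(u\to-\infty).\end{aligned}\tag{7}$$

Appendix A constructs the solution near PNI and verifies both constraints.

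The equations are invariant under a common rescaling of $K$, $R$ and $q$. We therefore set $K=1$, and restore $K$ in the conclusions.

### B. New variables

Put $x=\ln R$, $\epsilon=1/R$, $E=q/R$, and

$$\begin{gathered}a=-e^{-2\rho}x_{,u},\qquad b=x_{,v},\qquad k=\rho_{,v},\qquad j=q_{,v},\\ P=e^{-2\rho}\rho_{,uv},\qquad T=\rho_{,vv}-\rho_{,v}^2.\end{gathered}\tag{8}$$

The Ricci scalar is $8P$. We define the usual local mass $m$ by

$$f\equiv ab=1-2m/R+E^2,\tag{9}$$

and write

$$\eta=1/m,\qquad s=m/R,\qquad y=1-s,\qquad z=q/m,\qquad \Delta=1-z^2.$$

Thus $\epsilon=\eta s$, $E=zs$ and $f=y^2-s^2\Delta$. We also put $z_0=q_0/m_0$.

The static values of $k$, $P$ and $T$ are

$$k_0=s-E^2=s(y+s\Delta),\qquad P_0=s-2E^2,\qquad T_0=-fP_0-k_0^2.$$

If $\partial$ denotes the $x$-derivative at fixed $m$ and $q$, then

$$\partial f=2k_0,\qquad\partial k_0=-P_0,\qquad\partial T_0=-f\,\partial P_0,\qquad k_0^2=s^2\Delta+E^2f.\tag{10}$$

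Solving Eq. (5) for the mixed derivatives gives

$$P=\frac{P_0}{1-\epsilon},\qquad x_{,uv}=-2\chi e^{2\rho},\qquad \chi\equiv k_0+\tfrac12\epsilon P.\tag{11}$$

The system is therefore semilinear for $R>1$. By the standard local theory of the characteristic problem, a solution can be continued as long as $x,\rho,q$ and their first derivatives stay bounded and $R$ stays away from $1$.

Let $D=\partial/\partial v$ be the derivative along outgoing rays, and $F'=F_{,u}/x_{,u}$ the $x$-derivative along ingoing rays. The outgoing fluxes of charge and energy are represented by

$$p=q',\qquad \sigma=-Ra'.$$

Equations (5), (9) and (11) give

$$b'=\frac{2\chi}a,\quad k'=-\frac Pa,\quad j'=\frac{g^2E}a,\quad T'=-\frac{DP}a,\quad m'=\frac{b\sigma-P}2+Ep.\tag{12}$$

Using also the constraint (6), we find

$$\begin{gathered}Da=2(\chi-ak),\qquad Df=b'f-a\epsilon\,(T+j^2/g^2),\\ Dm=Ej+\tfrac12a\,(T+j^2/g^2)-\tfrac12Pb.\end{gathered}\tag{13}$$

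Finally, the rule $D(F')=(DF)'-b'F'$, applied to $q$ and $a$, gives

$$Dp=-b'p+g^2E/a,\qquad D\sigma=-(2k+b')\sigma+2Ep-P'.\tag{14}$$

All these equations are exact. On the shell, $a=1$ and $p=\sigma=0$.

### C. The static flux profiles

Where $\Delta>0$, define

$$w=\sqrt\Delta,\quad h=\frac1{1+w},\quad\kappa=1-h,\quad n=z^2h^2=1-2\kappa,\quad\xi=\frac sh,\quad Z=1-n\xi.\tag{15}$$

Then $\xi=R_+/R$, $Z=y+sw$ and $f=(1-\xi)Z$. In these variables the horizon-regular fluxes of Ref. [2] read

$$p_s=\frac{g^2zh}Z,\qquad\sigma_s=1-\frac hZ+\frac{g^2n-\kappa h}{Z^2}.\tag{16}$$

They satisfy $fp_s=g^2(zh-E)$ and $f^2\sigma_s=\kappa^2+T_0+g^2(zh-E)^2$. Applying $\partial$ gives the static counterpart of Eq. (14):

$$f\,\partial p_s=-2k_0p_s+g^2E,\qquad f\,\partial\sigma_s=-4k_0\sigma_s+2Ep_s-\partial P_0.\tag{17}$$

## III. Semiclassical evolution with backreaction

### A. The good region

In this section the positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $g$. In particular they do not depend on $m_0$, $q_0$, $L$ or $\delta\le1$. We choose $\delta$ small and then $L$ large.

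We call a point *good* if

$$\begin{gathered}m\ge L,\qquad q>0,\qquad|a-1|\le\tfrac12,\\ y\ge\eta^{2/5},\qquad\Delta\ge-y^2/8,\qquad f\ge-y^2,\\ y|p|\le5g^2z,\qquad y^2|\sigma|\le9g^2+5.\end{gathered}\tag{18}$$

At such a point $0<s<1$, and

$$z^2\le\tfrac98,\quad|f|\le\tfrac98y^2,\quad s^2\Delta\le2y^2,\quad\tfrac78sy\le k_0\le3sy,\quad\frac\epsilon y\le\eta^{1/5}sy.\tag{19}$$

We call the outgoing ray $u=u_1$ good if the solution exists and is good throughout $u\le u_1$, $v\ge0$. We shall show that on a good ray only the condition $m\ge L$ can be saturated. Subsections B and C apply at any point whose causal past in $v\ge0$ is good.

### B. Ingoing rays

By Eqs. (12) and (18), $(\ln m)'$ and $(\ln q)'$ are $O(\eta/y)$, which is small. Hence $y'\ge s/2$, and

$$(\epsilon/y)'\le-\frac{\epsilon}{2y^2},\qquad(z\epsilon/y)'\le-\frac{z\epsilon}{4y^2}.$$

Integration from PNI therefore turns a term $O(\epsilon/y^2)$ into $O(\epsilon/y)$, and likewise with an extra factor $z$. In particular, $a'=-\epsilon\sigma$ gives $a-1=O(\epsilon/y)$.

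Any polynomial $F(s,E)$ satisfies $F'=\partial F+O(\epsilon/y)$. Equations (10) and (12) then give

$$(k-k_0)'=O(\epsilon/y),\qquad(j+g^2E)'=g^2E(a^{-1}-1)+g^2\epsilon p=O(z\epsilon/y).$$

Thus $j$ is bounded, and $Dm=O(1+|T|)$. Since $DP_0=b\,\partial P_0+\epsilon Dm-4\epsilon Ej$, we also have

$$(T-T_0)'=O\big(\epsilon/y+\epsilon|T-T_0|\big).$$

We integrate these relations from PNI, using Gronwall's inequality and $\int\epsilon\,dx\le1$ for the last one. The result is

$$a-1,\;\;k-k_0,\;\;T-T_0=O(\epsilon/y),\qquad j=-g^2E\,[1+O(\eta/y)].\tag{20}$$

Substitution in Eq. (13) gives

$$\begin{aligned}D\ln q&=-g^2\epsilon\,[1+O(\eta/y)],\\ Dm&=-\tfrac12(g^2E^2+k_0^2)-fP_0+O(\epsilon/y),\\ Df&=b'f+\epsilon\,[\,fP_0+k_0^2-g^2E^2+O(\epsilon/y)\,].\end{aligned}\tag{21}$$

Here $b'=2k_0+O(\epsilon/y)$ lies between $sy$ and $7sy$. It follows that $Dm=O(s)$ and $D\ln z=O(\epsilon)$. Also $DF=f\,\partial F+O(\epsilon)$ for polynomials $F(s,E)$, so that $Dy=-Ds=sf+O(\epsilon)$.

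### C. The red shift

Set $A=yp/z$ and $B=y^2\sigma$. Equation (14) becomes

$$DA=-\Lambda_1A+g^2sy/a,\qquad DB=-\Lambda_2B+2z^2sy\,A-y^2P',\tag{22}$$

where $\Lambda_1=b'-D\ln(y/z)$ and $\Lambda_2=2k+b'-2D\ln y$. Up to $O(\epsilon/y)$, both $\Lambda_1$ and $\Lambda_2/2$ equal

$$2k_0-\frac{sf}y=s\Big(y+2s\Delta+\frac{s^2\Delta}y\Big)\ge\frac58sy.$$

By Eq. (19), therefore, $\Lambda_1\ge sy/2$ and $\Lambda_2\ge sy$. This damping does not require a positive surface gravity.

Both $A$ and $B$ vanish on the shell. The source of $A$ lies between $0$ and $2g^2sy$, so $0\le A\le4g^2$. Next, $P'=s(4z^2s-1)+O(\epsilon/y)$ gives $|P'|\le4s$. The source of $B$ is then at most $(9g^2+4)sy$ in magnitude, so $|B|\le9g^2+4$.

Thus the conditions on $a$, $p$ and $\sigma$ in Eq. (18) hold strictly. Equation (21) keeps $q$ positive.

### D. Outgoing rays

We now consider a good ray.

*Escape to infinity.* Where $s\ge1/4$, we have

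$$D(m-k_0)=-\tfrac12s^2\big[g^2z^2+(1-z^2s)^2\big]+O(\epsilon/y)\le-c.$$

Since $m\ge L$, the ray cannot stay in that region forever. Where $s\le1/4$, we have $f\ge1/2$ and $Ds\le-s/4$. The ray therefore remains in this second region once it enters it. There $s$ decays exponentially, and the remaining integral $\int s\,dv$ is at most $4s$. It follows that, for $v_1<v_2$,

$$c\int_{v_1}^{v_2}s\,dv-C\le m(v_1)-m(v_2)\le C\int_{v_1}^{v_2}s\,dv.\tag{23}$$

On the shell $m'=-P/2$, so $m=m_0+O(1)$ there. Hence $m\le m_0+C$ along the ray.

*Lower bound on $f$.* The square bracket in the last line of Eq. (21) is bounded. It is at most $-g^2/2$ when $y$ is below a small constant, since $E^2=1+O(y)$. It is thus always at most $Cy$. Wherever $f<0$, this gives

$$D(mf)\le sy\,(\tfrac12mf+C).$$

If $mf$ ever fell below $-2C$, it would stay there. That is impossible, because $f\to1$ along the ray. Hence $f\ge-C\eta$.

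*Lower bound on $y$.* Suppose the values $y_1,\eta_1$ at some point satisfy $y_1^3\le c_1\eta_1$, where $c_1(g)$ is small. Follow the ray for a $v$-interval of length $\tau=48y_1^2/(g^2\eta_1)$.

Since $\tau=O(\eta_1^{-1/3})$, the mass changes by less than a factor of two. Since $Dy\le2y^2$ and $y_1\tau\le1/4$, we have $y\le2y_1$. Throughout the interval, therefore,

$$Df\le63y_1^3-g^2\eta_1/8\le-g^2\eta_1/16.$$

So $f$ drops by at least $3y_1^2$, and ends below $-y_1^2\le-\eta_1^{4/5}$. For large $L$ this contradicts the bound on $f$. We have shown that

$$f\ge-C\eta,\qquad y\ge c\,\eta^{1/3}.\tag{24}$$

*Upper bound on $z$.* Let $\tilde m=m-k_0-E^2/4$ and $\zeta=q/\tilde m=z[1+O(\eta)]$. Equations (10) and (21) give $D\tilde m=-\frac12(g^2E^2+s^2\Delta)+O(\epsilon/y)$, and hence

$$D\ln\zeta=\tfrac12\epsilon\,\big[s\Delta-g^2(2-z^2s)+O(\eta/y)\big].\tag{25}$$

This is at most $-g^2\epsilon/8$ when $\Delta\le g^2/2$. Consequently there is a constant $\zeta_1(g)<1$ such that

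$$\zeta(v)\le\max\Big\{\zeta_1,\;\zeta(0)\exp\Big(-\frac{g^2}8\int_0^v\epsilon\,dv\Big)\Big\}.$$

Since $D\ln m=O(\epsilon)$, the integral is at least $c$ once $m\le m_0/2$. Therefore

$$z\le\max\{\zeta_1,z_0\}+C\eta\quad\text{always},\qquad z\le1-c\quad\text{where }m\le m_0/2.\tag{26}$$

With Eq. (2), the first inequality gives $\Delta\ge-3\delta\eta^{2/3}-C\eta$. By Eq. (24), this is at least $-y^2/16$ if $\delta$ is small and $L$ is large.

Every condition in Eq. (18), except possibly $m\ge L$, thus holds strictly on a good ray.

### E. Existence of the solution

Consider a good region with bounded $u$ and $v$. There $b,k,j$ are bounded, and hence so are $x,\rho,q$. So too are $x_{,u}=-ae^{2\rho}$, $q_{,u}=px_{,u}$ and $\rho_{,u}=\int e^{2\rho}P\,dv$. The solution therefore extends slightly beyond such a region. For each bounded range of $v$, a neighborhood of PNI is good by Appendix A.

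We need one extension step. Suppose the solution is good for $u\le u_2$, $v\le v_1$. Suppose also that each ray $u\le u_2$ is either known to be good, or satisfies

$$s\le\tfrac18,\qquad\Delta\ge-\tfrac1{15},\qquad m>L+C_1s\qquad\text{at }v=v_1,$$

with $C_1(g)$ large. On rays of the second kind, $Ds\le-s/4$ as long as the solution is good. The subsequent changes of $m$ and $\Delta$ are then at most $C_1s(v_1)$ and $C/L$. Together with subsections B and C, this keeps all the conditions (18) strict on these rays. By continuity in $v$, every ray $u\le u_2$ is good.

Taking $v_1=0$ shows that all sufficiently early rays are good. Let $u_*$ be the supremum of the good rays. It is finite, because Eq. (18) eventually fails on the shell. By continuity the ray $u_*$ is itself good.

Suppose that $\inf m>L$ on this ray. Then the three inequalities above hold strictly at some large $v_1$. By compactness, slightly later rays are good up to $v_1$ and satisfy the same inequalities there. The extension step makes them good, contrary to the definition of $u_*$. Hence $\inf m=L$. By Eq. (23), the limit of $m$ along this ray is at most $L+C\le2L$.

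On the same ray, $R\ge m_0-C$ at the shell, whereas $R\le12L$ at the point where $s=1/4$. Thus $R_{,v}<0$ somewhere in between.

**We conclude that, for all data satisfying Eq. (2), the solution exists and has uniformly bounded curvature in a region $u\le u_*$, $v\ge0$. This region contains trapped points. All its outgoing rays reach $R=\infty$, and the limiting mass on the last one lies between $LK$ and $2LK$.**

## IV. Evaporation of the black hole

### A. Evolution of $M$ and $Q$

Where $s\le1/4$, the $v$-derivatives of $m$, $q$, $p$, $\sigma$ and $\ln(-x_{,u})$ are all $O(s)$. These quantities therefore converge at future null infinity (FNI), locally uniformly in $u$. Define $M=\lim m$, $Q=\lim q$ and $dt=-(\lim x_{,u})\,du$. Since $a\to1$, the metric tends to $-dt\,dv$, so $t$ is the asymptotic retarded time. With an overdot denoting $d/dt$, Eq. (12) gives

$$\dot Q=-\lim p,\qquad\dot M=-\tfrac12\lim\sigma.\tag{27}$$

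We now compare $p,\sigma$ with the profiles (16), evaluated at the local $m$ and $q$. Where $\Delta>0$, put

$$\hat A=y(p-p_s)/z,\qquad\hat B=y^2(\sigma-\sigma_s),\qquad\gamma=\eta/w^3.$$

Equation (19) gives $w\le3y$ and $y\le Z\le3y$, so $\hat A$ and $\hat B$ are bounded. Since $Dw=O(\epsilon/w)$,

$$Dp_s=f\,\partial p_s+O\Big(\frac{z\epsilon}{wy^2}\Big),\qquad D\sigma_s=f\,\partial\sigma_s+O\Big(\frac{\epsilon}{wy^3}\Big).$$

Subtracting Eq. (17) from Eq. (14) and using Eq. (20), we obtain

$$D\hat A=-\Lambda_1\hat A+sy\,O(\gamma),\qquad D\hat B=-\Lambda_2\hat B+sy\,O(\gamma+|\hat A|).$$

Also $D\ln\gamma=sy\,O(\gamma)$. We can thus fix a constant $\gamma_0$ such that $|D\ln\gamma|\le sy/4$ whenever $\gamma\le\gamma_0$.

Consider a maximal interval of the ray on which $\gamma<\gamma_0$. Let it begin at $v_1$, and put $I=\int_{v_1}^vsy\,dv$. Integrating the two equations gives

$$|\hat A|+|\hat B|\le C(\gamma+e^{-I/2}).$$

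If $v_1>0$, then $\gamma\ge\gamma_0e^{-I/4}$, so the exponential can be absorbed in the first term. If $v_1=0$, we use Eqs. (24) and (26) and $w\le3y$. They give $y\ge c\nu$, where

$$\nu=\sqrt{\max\{0,1-z_0^2\}}+(K/m_0)^{1/3}.$$

Equation (23) then gives $I\ge c\nu(m_0-m)-C$. In both cases,

$$|\hat A|+|\hat B|\le C\big[\eta/w^3+e^{-c\nu(m_0-m)}\big].\tag{28}$$

This also holds where $\gamma\ge\gamma_0$, because the left-hand side is bounded.

At FNI, $p_s=g^2Q/R_+$ and $\sigma_s=\kappa^2+g^2n\ge c$. **We conclude that, at all times with $Q<M$, the exact solution satisfies**

$$\begin{gathered}\dot Q=-Kg^2\frac Q{R_+}\,[1+O(\mathcal E)],\qquad\dot M=-\frac K2\Big(\kappa^2+g^2\frac{Q^2}{R_+^2}\Big)[1+O(\mathcal E)],\\ \mathcal E=\frac K{M\kappa^3}+e^{-c\nu(m_0-M)/K}.\end{gathered}\tag{29}$$

The constants depend only on $g$. Once $M\le m_0/2$, Eq. (26) gives $\kappa\ge c$, and the exponential is at most $\exp[-c(m_0/K)^{2/3}]$. From then on $\mathcal E=O(K/M)$, uniformly over the whole range (2).

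### B. Evolution of the charge-to-mass ratio

We now take $M\le m_0/2$, and allow the constants to depend also on a positive lower bound for $z_0$. In this range $M$ decreases strictly, so we may use $\theta=\ln(m_0/M)$ as the time variable. At $M=m_0/2$, the ratio $z=Q/M$ is at least $cz_0$, by Eq. (23) and $D\ln z=O(\epsilon)$. Equation (29) gives

$$\frac{d\ln z}{d\theta}=G(z)+O(1/M),\qquad G=\frac{\kappa^2-g^2}{\kappa^2+g^2(1-2\kappa)}.\tag{30}$$

The error term integrates to $O(1/M)$, however large $m_0$ is.

*The case $g>1/2$.* Here $G\le-c$, so $z$ decays exponentially in $\theta$ and $\int z^2d\theta$ is bounded. Since $G=1-4g^2+O(z^2)$, we obtain

$$c\,(M/m_0)^{4g^2-1}\le Q/M\le C\,(M/m_0)^{4g^2-1}.\tag{31}$$

*The case $g=1/2$.* Here $G=-z^2/2+O(z^4)$ and $G\le-cz^2$. Absorbing the integrated error of Eq. (30) defines $\hat z=z[1+O(1/M)]$ with $d\ln\hat z/d\theta=G(z)$. Then

$$\frac{d\hat z^{-2}}{d\theta}=1+O(z^2)+O(1/M),\qquad\frac{d\hat z^{-2}}{d\theta}\ge c.$$

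The inequality gives $z^2\le C/(1+\theta)$, and the equality then yields

$$\frac{M^2}{Q^2}=\Big[1+O\Big(\frac KM\Big)\Big]\ln\frac{m_0}M+O\Big(\ln\Big(2+\ln\frac{m_0}M\Big)\Big).\tag{32}$$

*The case $g<1/2$.* Now $G$ vanishes at $\kappa=g$, that is, at $z=z_*$. Its sign is opposite to that of $Y=\ln(z/z_*)$, and $dG/dY=-\beta$ at $Y=0$. Thus $Y$ stays bounded, and $-G/Y\ge c$ on its range.

Equation (30) first gives $|Y|\le C(e^{-c\theta}+1/M)$, so $\int|Y|\,d\theta$ is bounded. We can then integrate $dY/d\theta=-[\beta+O(|Y|)]Y+O(1/M)$ to find

$$|Y|\le C\big[(M/m_0)^\beta+K/M\big].\tag{33}$$

Appendix B starts from this bound and carries the calculation one order further. **The result is Eq. (3), with the coefficient (4).**

The coefficient satisfies $\alpha>1/8$, so the term $K/M$ in Eq. (33) cannot be improved. In the range

$$K\ll M\ll K\,(m_0/K)^{\beta/(1+\beta)}$$

it dominates both remainders in Eq. (3). In this range $Q/M$ exceeds $z_*$, whether the shell's ratio was above or below that value.

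## V. Summary

We have proved that the full semiclassical equations describe the formation and evaporation of a large charged BH, down to a mass which is a fixed multiple of $K$. The rates of Ref. [2] hold with the error bound (29). Extremal shells, and shells overcharged by up to $\delta K^{2/3}m_0^{1/3}$, are included. They discharge to a non-extremal BH before half the mass is lost.

The charge-to-mass ratio of the exact solution is given by Eqs. (31), (32) and (3) for couplings above, at and below the critical value. In the last case the BH approaches the line $Q=z_*(M+\alpha K)$ in the mass range given above. This line is displaced from the adiabatic attractor by an amount independent of the initial data.

The value of $\alpha$ refers to the traditional Bondi mass, which is $m_0$ minus the radiated energy. The modified mass of Ref. [16] differs from it at order $K$, and would shift $\alpha$ accordingly.

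We have taken the semiclassical equations as given, and treated only thin shells. We have not optimized $L$ or $\delta$. The argument does not address the inner horizon or the final stage $M\lesssim LK$.

## Appendix A: The solution near past null infinity

Put $V=e^v$, $R=rV+2m_0+\psi$ and $\Sigma=S-v+u$. Equations (5) become

$$\psi_{,rV}=e^\Sigma(1-E^2+\epsilon P)-1,\qquad\Sigma_{,rV}=\epsilon e^\Sigma(2E^2-\epsilon P),\qquad q_{,rV}=g^2\epsilon^2e^\Sigma q,$$

where

$$P=\frac{1-3E^2-f}{2(1-\epsilon)},\qquad f=\epsilon\,e^{-\Sigma}R_{,r}R_{,V}.$$

The functions $\psi$, $\Sigma$ and $q-q_0$ vanish at $V=1$ and at $r=\infty$.

Fix a bounded convex complex neighborhood of $[1,V_1]$ in which $\operatorname{Re}V>1/2$. In this Appendix the constants may depend on $V_1$, $m_0$ and $q_0$. Write the three mixed derivatives as $X_1/r^2$, $X_2/r^3$ and $X_3/r^2$, with $X_i$ bounded and holomorphic in $(1/r,V)$ for $|r|>r_1$.

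Integration shows that $\psi$, $\psi_{,V}$ and $q-q_0$ are $O(1/r)$, while $\psi_{,r}$ and $\Sigma$ are $O(1/r^2)$. Hence $f=1-2m_0/(rV)+O(r^{-2})$, and the equations take the form

$$X_1=r^2\Sigma+\frac{m_0-q_0^2}{V^2}+O(1/r),\quad X_2=\frac{2q_0^2-m_0}{V^3}+O(1/r),\quad X_3=\frac{g^2q_0}{V^2}+O(1/r).$$

On bounded sets of $X_i$, the remainders have Lipschitz constants $O(1/r_1)$. The term $r^2\Sigma$ is a bounded linear function of $X_2$ alone. Give $X_2$ a sufficiently large weight in the supremum norm. For large $r_1$, the right-hand sides then define a contraction of a large ball, and so there is a unique solution in that ball.

By holomorphy the expansions may be differentiated. We find $a=e^{-\Sigma}R_{,r}/V=1+O(r^{-2})$, while $m-m_0$, $k$, $j$, $T$, $p$ and $\sigma$ are $O(1/r)$. Also

$$R_{,vv}-R_{,v}S_{,v}=V^2(\psi_{,VV}-R_{,V}\Sigma_{,V})=O(1/r).$$

The $v$-constraint therefore holds at PNI. The $u$-constraint holds on the shell by Eq. (7). Both then hold everywhere.

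## Appendix B: The finite-mass correction

Let $g<1/2$. In this Appendix $h=1-g$ and $n=1-2g$ denote the values at $z=z_*$, so that $h^2=n+g^2$. We put

$$\xi=\frac sh,\qquad Z=1-n\xi,\qquad\ell=\int_0^1\frac{d\xi}Z=-\frac{\ln(2g)}n,\qquad d=\eta+(m/m_0)^\beta.$$

For $M\ge m_0/8$, Eq. (3) follows from Eq. (33). Otherwise we follow the outgoing ray from the first point where $m=m_0/4$ to FNI. On this part of the ray $\Delta\ge c$, and hence $y\ge c$.

The local quantity $Y=\ln(z/z_*)$ is $O(d)$ there. To see this, move outward along the ingoing ray until $s\le1/4$, and then along an outgoing ray to FNI. Both $\ln m$ and $\ln q$ change by $O(\eta)$, so Eq. (33) applies.

Since $Z\ge g/h$, the identity

$$f=(1-\xi)Z+n\xi^2(e^{2Y}-1)\tag{B1}$$

gives $1-\xi=O(|f|+d)$. We write $\simeq$ for equality up to $O\big(d^2(s|f|+\epsilon)\big)$. In a smooth coefficient multiplying $\eta\epsilon$ or $\epsilon Y$, we may therefore set $\xi=1$ and $Y=0$. At these values $Z=2g$, $k_0=g$, $E^2=n$ and $P_0=3g-1$.

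*The charge loss.* Let $J=-aj/g^2$. Equation (12) gives the exact relation

$$(J-E)'=-\epsilon\,(\sigma J/a+p).$$

We integrate it from PNI. By Eq. (28), we may replace $p$ and $\sigma$ by the profiles (16), with $m$ frozen and $z=z_*$. At a distance $X$ outward in $x$, this changes the integrand by $O(\epsilon d(1+X)e^{-X})$. Here $\epsilon$ and $d$ refer to the point on our ray. For $X\ge cm$ the same bound follows from the boundedness of $p$ and $\sigma$. The total error is $O(\epsilon d)$, and so

$$\frac JE=1+\eta\,[hJ_1+O(|f|+d)],\qquad J_1=\int_0^1\Big(\xi\sigma_s+\frac{g^2}Z\Big)d\xi=g-\frac{h^2(\ell-1)}n.\tag{B2}$$

We used $\int_0^1\xi Z^{-1}d\xi=(\ell-1)/n$ and $\int_0^1\xi Z^{-2}d\xi=[1/(2g)-\ell]/n$.

*The mass loss.* Let $\mu=m-ak/2$, a shift similar to the one made at FNI in Ref. [16]. Using $T=Dk-k^2$ and $ak=\chi-Da/2$ in Eq. (13), we obtain the exact identity

$$aD\mu=-\tfrac12(g^2E^2+\chi^2+Pf)+\tfrac12g^2(J-E)^2+\tfrac18(Da)^2.\tag{B3}$$

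The last two terms are $O(\epsilon^2)$ by Eq. (20). Moreover,

$$\chi^2+Pf=s^2\Delta+k_0f+\epsilon P_0(k_0+f)+O(\epsilon^2),\qquad\frac1\mu=\eta\Big[1+\frac{\eta k_0}2+O(\eta\epsilon)\Big].$$

*The ratio.* For $W=\ln[q/(z_*\mu)]$, Eqs. (B2) and (B3) give

$$aDW\simeq\frac\eta2\big[g^2E^2-2g^2s+s^2\Delta+k_0f\big]+\eta\epsilon\Big[-g^2hJ_1+\frac{g^3}2+\frac{g(3g-1)}2\Big].\tag{B4}$$

The first three terms in the first bracket add up to

$$-2g^2h\,\xi(1-\xi)-(1-g^2)\,n\xi^2(e^{2Y}-1).$$

We eliminate $1-\xi$ by means of Eq. (B1). The first term of Eq. (B4) is then, up to negligible terms,

$$-n\epsilon Y+\eta\,\xi f\,\Psi(\xi),\qquad\Psi=\frac{h-n\xi}2-\frac{g^2h}Z.$$

Define $\Phi(\xi)=\int_\xi^1\Psi\,d\xi$. Note that $\Psi(1)=g^2/2$ and $\Phi(0)=\frac14-g^2h\ell$. Equation (21) gives $aD\xi=-\xi f-g^2\epsilon+\epsilon\,O(|f|+d)$, and hence

$$aD(\eta\Phi)\simeq\eta\,\xi f\,\Psi+\tfrac12g^4\eta\epsilon.$$

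Put $W_1=W-\eta\Phi$, so that $Y=W_1-\frac12g\eta+\eta\,O(|f|+d)$. Collecting terms, we find

$$aDW_1\simeq-n\epsilon W_1+H\eta\epsilon,$$

$$H=-g^2hJ_1+\frac{g^3+g(3g-1)-g^4+ng}2=g^2\Big[\frac{1-gh}2+\frac{h^3(\ell-1)}n\Big].$$

Now let $W_2=W_1-Hz_*/(h^2q)$, which is $O(d)$. We have $aD\ln q=-g^2\epsilon[1+O(\eta)]$, $z_*/q=\eta[1+O(d)]$ and $h^2=n+g^2$. The source term therefore cancels, leaving $aDW_2\simeq-n\epsilon W_2$. Since $n=\beta g^2$, this means

$$D(q^{-\beta}W_2)=q^{-\beta}\,O\big(d^2(s|f|+\epsilon)\big).\tag{B5}$$

By Eq. (24), $s|f|\le-Ds+C\epsilon$. Together with Eq. (23), this shows that $\int(s|f|+\epsilon)\,dv=O(1)$ on each stretch of the ray over which $m$ halves, and on the final stretch. We sum Eq. (B5) over these stretches, recalling that $q/m$ is bounded above and below. At FNI this gives

$$|W_2|\le C\Big(\frac M{m_0}\Big)^\beta+C\sum_{1\le2^i\le m_0/M}2^{-i\beta}\Big[\frac1{(2^iM)^2}+\Big(\frac{2^iM}{m_0}\Big)^{2\beta}\Big]\le C\Big[\frac1{M^2}+\Big(\frac M{m_0}\Big)^\beta\Big].$$

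At FNI we also have $\xi=0$ and $W=Y$. Therefore $Y=\alpha/M+O\big(M^{-2}+(M/m_0)^\beta\big)$, with

$$\alpha=\Phi(0)+\frac H{h^2}=\frac14+\frac{g^2(1-gh)}{2h^2}-g^2h\,\frac{1-2g\ell}n.$$

This proves Eqs. (3) and (4). Finally, $\ell\ge1$ gives $(1-2g\ell)/n\le1$, and $g^2h<1/8$. Hence $\alpha>1/8$.
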